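\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\sh}{\sharp}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\nobreak\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of the sharp stability of the Talenti inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sharp quantitative Talenti inequality of Acampora, Lamboley \& Mazari-Fouquer, for all open sets of finite volume, all bounded non-negative sources and all dimensions. The only rearrangement results it uses are the classical Hardy--Littlewood and P\'olya--Szeg\H{o} inequalities. No stability theorem is quoted, and there is no reduction to bounded domains. The main step cuts the domain into parallel slices and shows, by one-variable calculus, that the torsion deficit controls each partial derivative of the torsion function. The constants are explicit, and the sharp quantitative Saint-Venant inequality is proved along the way.
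\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Scope of the paper and state of the art}
We give an elementary proof of the sharp stability of the Talenti inequality. Let $\Om\subset\R^d$ be an open set of finite volume and let $0\leq f\in L^\infty(\Om)$. Denote by $u_{f,\Om}$ the weak solution of
\[
-\Delta u_{f,\Om}=f\ \text{ in }\Om,\qquad u_{f,\Om}\in W^{1,2}_0(\Om).
\]
The source $f\equiv1$ gives the torsion function $w_\Om:=u_{1,\Om}$ and the torsion $T(\Om):=\int_\Om w_\Om=\int_\Om|\nabla w_\Om|^2$. With $\sh$ denoting Schwarz rearrangement, Talenti \cite{Tal} proved that $u_{f,\Om}^\sh\leq u_{f^\sh,\Om^\sh}$. Hence the deficit
\[
D_j(f,\Om):=\int_{\Om^\sh}j(u_{f^\sh,\Om^\sh})-\int_\Om j(u_{f,\Om})
\]
is non-negative whenever $j$ is increasing. Acampora, Lamboley \& Mazari-Fouquer \cite{ALM} recently bounded this deficit from below, with sharp exponents, by the asymmetries of $\Om$ and $f$.

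Their theorem contains the sharp quantitative Saint-Venant inequality of Brasco, De Philippis \& Velichkov \cite{BDV}. Their proof draws on a stronger form of that inequality, which \cite{BDV} obtains through a selection principle and the regularity theory of free boundaries. The purpose of this paper is to show that none of this is needed. The \emph{classical} Saint-Venant inequality, applied to the $(d-1)$-dimensional slices of $\Om$, already carries enough information.

\subsection{Main results}
We write $B_r$ for the centered ball of radius $r$, and we set $B:=B_1$ and $\omega_d:=|B|$. Sources and solutions are extended by zero outside their domains.

\begin{definition}
If $E\subset\R^d$ has finite measure, $E^\sh$ is the centered ball with $|E^\sh|=|E|$. If $g\geq0$ is measurable and vanishes outside a set of finite measure, we set
\[
\mu_g(t):=|\{g>t\}|,\qquad g^*(s):=\inf\{t>0:\ \mu_g(t)\leq s\},\qquad g^\sh(x):=g^*(\omega_d|x|^d).
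\]
\end{definition}

\begin{definition}
The Fraenkel asymmetry of $\Om$ is
\[
\alpha(\Om):=\inf_{z\in\R^d}\frac{|\Om\triangle(z+\Om^\sh)|}{|\Om|}.
\]
Following \cite{ALM}, the asymmetry of $f$ about $z\in\R^d$ is given by
\[
\mathscr A(f,z)^2:=\int_0^{\|f\|_{L^\infty}}\mu_f(t)^{\frac2d-1}\left|\{f>t\}\triangle\left(z+\{f>t\}^\sh\right)\right|^2dt.
\]
Finally, we fix a center $z_\Om$. If $d\geq2$, it is any point $z$ such that $|\Om\cap\{x_i>z_i\}|=|\Om|/2$ for $i=1,\dots,d$. If $d=1$, it is the midpoint of a longest component of $\Om$.
\end{definition}

\begin{theorem}\label{Th:Main}
Let $j:[0,+\infty)\to\R$ be convex and strictly increasing. Let $\Om\subset\R^d$ be open with finite volume and let $0\leq f\in L^\infty(\Om)$, $f\not\equiv0$. There is an explicit $c>0$, depending only on $j$, $d$, $|\Om|$, $\|f\|_{L^1}$ and $\|f\|_{L^\infty}$, such that:
\begin{enumerate}
\item if $d\geq2$, then $D_j(f,\Om)\geq c\left(\alpha(\Om)^2+\mathscr A(f,z_\Om)^2\right)$;
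\item if $d=1$, then $D_j(f,\Om)\geq c\left(\alpha(\Om)+\mathscr A(f,z_\Om)^2\right)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{Th:Main} contains the main result of \cite{ALM} (Theorem 4 there). That statement has $\inf_z\mathscr A(f,z)$ in place of $\mathscr A(f,z_\Om)$ and makes additional assumptions on $j$. Whether $c$ can be made explicit was left open in \cite[Remark 8]{ALM}. Its value can be read off from \eqref{Eq:Reduction}, \eqref{Eq:Alpha} and \eqref{Eq:Source}.
\end{remark}

The torsion function of $B$ satisfies $\nabla w_B=-x/d$ in $B$. The heart of the paper is a stable version of this identity. Since $\Om$ may be unbounded, we truncate the field $x$ and set
\[
P(s):=\max(-1,\min(s,1)),\qquad X(x):=(P(x_1),\dots,P(x_d)).
\]

\begin{proposition}\label{Pr:Gradient}
Let $\Om\subset\R^d$ be open with $|\Om|=\omega_d$ and $z_\Om=0$, and let $\delta:=T(B)-T(\Om)$. Then
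\begin{equation}\label{Eq:Gradient}
\int_\Om\left|\nabla w_\Om+\frac Xd\right|^2\leq81\,d^3\,\delta.
\end{equation}
If $d=1$, we also have $\alpha(\Om)\leq3\delta$.
\end{proposition}

We record three consequences. The first is the inequality of \cite{BDV} with a polynomial constant. The other two recover \cite[Corollary 9 and Remark 6]{ALM}.

\begin{corollary}\label{Co:Further}
\begin{enumerate}
\item If $d\geq2$, then $\alpha(\Om)^2\leq648\,d^4\left(1-T(\Om)/T(\Om^\sh)\right)$.
\item For $p\in[1,+\infty]$, Theorem \ref{Th:Main} holds with $\|u_{f^\sh,\Om^\sh}\|_{L^p}-\|u_{f,\Om}\|_{L^p}$ in place of $D_j(f,\Om)$, and with $c$ depending on $p$ instead of $j$.
\item If $\operatorname{diam}\Om\leq R$, Theorem \ref{Th:Main} holds with the barycenter $x_\Om$ in place of $z_\Om$, and with $c$ also depending on $R$.
\end{enumerate}
\end{corollary}

\subsection{Bibliography and comparison with earlier proofs}
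Stability estimates for the Talenti inequality with non-optimal exponents are due to Kim \cite{Kim}, for $f\equiv1$, and to Amato, Barbato, Masiello \& Paoli \cite{ABMP}. When $\Om$ is a ball and $f$ is a characteristic function, the sharp estimate was found by Acampora \& Lamboley \cite{AL}; see \cite{Maz} for an earlier parabolic result. The works closest to the present one are the following.
\begin{enumerate}
\item The proof in \cite{ALM} takes from \cite{BDV} the sharp Saint-Venant inequality, its stronger version for uniformly bounded sets, a non-sharp global estimate and a truncation lemma. It treats bounded domains first and then truncates both $\Om$ and $f$. Here all of this is replaced by Proposition \ref{Pr:Gradient}.

We keep several elementary ideas of \cite{ALM}, and we prove them in the form we need. These are the reduction to $j(x)=x$, the comparison of the level sets of $f$ with those of $w_\Om$, the expansion of $|\nabla w_\Om+x/d|^2$ (which \cite{ALM} relates to \cite{Fel}), and the computation for $d=1$. Lemma \ref{Le:Bathtub} is a simple variant of the quantitative Hardy--Littlewood inequality of Lemou \cite{Lem}, which is also used in \cite{ALM}.

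\item Guerra, Machado \& Ramos \cite{GMR} proved the sharp Saint-Venant inequality without a selection principle and with a computable constant; see \cite{GNR} for a fractional version. They differentiate the asymmetry of the level sets of $w_\Om$. This requires the strong quantitative isoperimetric inequality \cite{FJ,HL} and, again, a reduction to bounded sets. Our argument uses no quantitative isoperimetric inequality.

\item The map $y$ of Section \ref{Se:Slices}, which matches the volumes that parallel hyperplanes cut from $\Om$ and from $B$, is the first component of the Knothe map \cite{Kno}. Transport proofs of sharp Gagliardo--Nirenberg inequalities are due to Cordero-Erausquin, Nazaret \& Villani \cite{CNV}, and \eqref{Eq:SV} below is a limiting case of that family; see also \cite{BDK}.

Our scheme is inspired by the work of Figalli, Maggi \& Pratelli \cite{FMP} on the perimeter. One keeps the remainder in the arithmetic-geometric mean inequality, and integrates it with a Poincar\'e-type inequality that holds once a small set is discarded. In \cite{FMP} this is done with the Brenier map. The point here is that one component of the Knothe map controls one partial derivative of $w_\Om$. We may therefore use a different map for each direction, and the Poincar\'e inequality becomes an integration by parts on a line.
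\end{enumerate}

\section{Proof of Theorem \ref{Th:Main}}
Replacing $(\Om,f)$ with $(\rho^{-1}\Om,\rho^2f(\rho\,\cdot))$ leaves $\alpha$ unchanged and multiplies $D_j$ and $\mathscr A(f,z_\Om)^2$ by $\rho^{-d}$. After such a dilation and a translation, we may assume that
\[
|\Om|=\omega_d,\qquad z_\Om=0.
\]
We abbreviate
\begin{gather*}
u:=u_{f,\Om},\qquad U:=u_{f^\sh,B},\qquad w:=w_\Om,\qquad W:=w_B=\frac{(1-|x|^2)_+}{2d},\\
\delta:=T(B)-T(\Om),\qquad \mathscr D_1:=\int_BU-\int_\Om u,\qquad \bar f:=\frac{\|f\|_{L^1}}{\omega_d}.
\end{gather*}

\subsection{Classical tools}
Let $n\geq1$, and let $g,h\geq0$ be measurable functions on $\R^n$ that vanish outside a set of finite measure. The Hardy--Littlewood inequality states that $\int gh\leq\int g^\sh h^\sh$. The P\'olya--Szeg\H{o} inequality states that if $h\in W^{1,2}(\R^n)$, then $h^\sh\in W^{1,2}(\R^n)$ and $\int|\nabla h^\sh|^2\leq\int|\nabla h|^2$. Both can be found in \cite{Bae}. We recall two classical consequences.

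\medskip\noindent\underline{The Saint-Venant inequality.} If $0\leq h\in W^{1,2}(\R^n)$ vanishes outside a set of measure $\omega_nr^n$, then for every $\lambda>0$
\begin{equation}\label{Eq:SV}
\int_{\R^n}\left(2\lambda h-|\nabla h|^2\right)\leq\frac{\lambda^2}{n^2}\int_{B_r}|x|^2dx=\lambda^2\frac{\omega_nr^{n+2}}{n(n+2)}.
\end{equation}
To see this, expand $\int_{B_r}|\nabla h^\sh+\lambda x/n|^2\geq0$ and use the P\'olya--Szeg\H{o} inequality. Note also that $T(B)=\frac{\omega_d}{d(d+2)}$.

\medskip\noindent\underline{The Talenti comparison \cite{Tal}.} We use it in the form
\begin{equation}\label{Eq:Talenti}
U-u^\sh\ \text{ and }\ W-w^\sh\ \text{ are non-negative and radially non-increasing.}
\end{equation}
Indeed, for $0<r_1<r_2<1$, let $A:=B_{r_2}\setminus B_{r_1}$ and $\theta(t):=(\min(t,u^\sh(r_1))-u^\sh(r_2))_+$. Then
\[
\int_A|\nabla u^\sh|^2\leq\int_\Om|\nabla\theta(u)|^2=\int_\Om f\,\theta(u)\leq\int_Bf^\sh\,\theta(u^\sh)=\int_A\nabla U\cdot\nabla u^\sh.
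\]
The integrands at both ends are radial and $A$ is arbitrary, so $|\nabla u^\sh|\leq|\nabla U|$ a.e. Both $u^\sh$ and $U$ are radially non-increasing and vanish on $\partial B$, which gives the first claim. The second is the case $f\equiv1$. In particular, $0\leq w\leq\frac1{2d}$.

\subsection{Reduction to the $L^1$ deficit}
For a measurable set $E\subset\Om$, let
\[
\mathscr D(E):=\int_{E^\sh}W-\int_Ew.
\]

\begin{lemma}\label{Le:Reduction}
With $\tau:=\frac{3\bar f}{8d}$, we have
\begin{equation}\label{Eq:Reduction}
D_j(f,\Om)\geq\frac{j(\tau)-j(0)}{2^d\,\tau}\,\mathscr D_1,
\qquad
\mathscr D_1=\int_0^{\|f\|_{L^\infty}}\mathscr D(\{f>t\})\,dt\geq\bar f\,\delta.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Reduction}]
We use three times the following fact: for $r\leq1$, the mean of a radially non-increasing function over $B_r$ is at least its mean over $B$.

First, $-U'(r)$ equals $r/d$ times the mean of $f^\sh$ over $B_r$. Hence $U\geq\bar fW$, and so $U\geq\tau$ in $B_{1/2}$. Since $j$ is convex and increasing, \eqref{Eq:Talenti} gives
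\[
D_j(f,\Om)\geq\int_{B_{1/2}}\left(j(U)-j(u^\sh)\right)\geq\frac{j(\tau)-j(0)}\tau\int_{B_{1/2}}(U-u^\sh)\geq\frac{j(\tau)-j(0)}{2^d\,\tau}\,\mathscr D_1.
\]
Next, $\int u=\int\nabla u\cdot\nabla w=\int fw$, and likewise $\int U=\int f^\sh W$. The identity for $\mathscr D_1$ follows from the layer cake formula. Finally, the Hardy--Littlewood inequality and \eqref{Eq:Talenti} give
\[
\mathscr D(E)\geq\int_{E^\sh}(W-w^\sh)\geq\frac{|E|}{\omega_d}\,\delta.
\]
We take $E=\{f>t\}$ and integrate in $t$.
\end{proof}

\subsection{From the gradient estimate to the asymmetries}
The next lemma converts a gap between integrals into a symmetric difference. Let $K_d:=16\,d^2\omega_d^{2/d}$.

\begin{lemma}\label{Le:Bathtub}
Let $E,F\subset\R^d$ have the same measure $\mu\in(0,\omega_d]$. Let $g\geq0$ satisfy $g^*\leq W^*$, and assume that $g\leq W^*(\mu)$ outside $F$. Then
\[
\mu^{\frac2d-1}|E\triangle F|^2\leq K_d\left(\int_{E^\sh}W-\int_Eg\right).
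\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Le:Bathtub}]
Let $b:=|E\setminus F|=\frac12|E\triangle F|$. Splitting $E$ into $E\cap F$ and $E\setminus F$ gives $\int_Eg\leq\int_0^{\mu-b}W^*+b\,W^*(\mu)$. Therefore
\[
\int_{E^\sh}W-\int_Eg\geq\int_{\mu-b}^\mu\left(W^*(s)-W^*(\mu)\right)ds
=\frac1{2d\,\omega_d^{2/d}}\int_{\mu-b}^\mu\left(\mu^{\frac2d}-s^{\frac2d}\right)ds
\geq\frac{\mu^{\frac2d-1}\,b^2}{4d^2\omega_d^{2/d}}.
\]
The last step uses $1-\xi^{2/d}\geq1-\xi^{1/d}\geq(1-\xi)/d$ with $\xi=s/\mu\in[0,1]$.
\end{proof}

We now deduce the theorem from Proposition \ref{Pr:Gradient}, which is proved in Section \ref{Se:Slices}.

\begin{proof}[Proof of Theorem \ref{Th:Main}]
The function $w$ is smooth in $\Om$, so its Hessian vanishes a.e.\ on each set $\Om\cap\{w=t\}$. As $\Delta w=-1$, these sets are null. Thus, for every $\mu\in(0,\omega_d]$, the set $F:=\{w>w^*(\mu)\}$ has measure $\mu$.

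Let $h:=(w-w^*(\mu))_+$. The field $X$ is bounded and Lipschitz, with $\operatorname{div}X\leq d$ and $|X|^2\geq\min(|x|^2,1)=1-2dW$. Integrating by parts, and then using \eqref{Eq:SV} with $n=d$ and $\lambda=1$, we find
\begin{align*}
\int_F\left|\nabla w+\frac Xd\right|^2&\geq\int_{\R^d}\left(|\nabla h|^2-2h\right)+\frac1{d^2}\int_F|X|^2\\
&\geq\frac1{d^2}\left(\int_F|X|^2-\int_{F^\sh}|x|^2\right)\geq\frac2d\left(\int_{F^\sh}W-\int_FW\right).
\end{align*}
We combine this with \eqref{Eq:Gradient} and with Lemma \ref{Le:Bathtub}, applied to $g=W$ and the pair $(F,F^\sh)$. The result is
\begin{equation}\label{Eq:Levels}
\mu^{\frac2d-1}|F\triangle F^\sh|^2\leq\tfrac{81}2\,d^4K_d\,\delta.
\end{equation}
For $\mu=\omega_d$ we have $F=\Om$ up to a null set, so that
\begin{equation}\label{Eq:Alpha}
\alpha(\Om)^2\leq\frac{|\Om\triangle B|^2}{\omega_d^2}\leq\frac{648\,d^6}{\omega_d}\,\delta\leq\frac{648\,d^6}{\|f\|_{L^1}}\,\mathscr D_1.
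\end{equation}
If $d=1$, we use instead $\alpha(\Om)\leq3\delta\leq3\mathscr D_1/\bar f$.

Now let $E\subset\Om$ be any set of measure $\mu$. Outside $F$ we have $w\leq w^*(\mu)\leq W^*(\mu)$. Lemma \ref{Le:Bathtub} with $g=w$ therefore gives $\mu^{\frac2d-1}|E\triangle F|^2\leq K_d\mathscr D(E)$. Since $E^\sh=F^\sh$, the triangle inequality and \eqref{Eq:Levels} yield
\[
\mu^{\frac2d-1}|E\triangle E^\sh|^2\leq K_d\left(2\mathscr D(E)+81\,d^4\delta\right).
\]
We take $E=\{f>t\}$ and integrate over $0<t<\|f\|_{L^\infty}$. By \eqref{Eq:Reduction},
\begin{equation}\label{Eq:Source}
\mathscr A(f,0)^2\leq K_d\left(2+81\,d^4\,\frac{\|f\|_{L^\infty}}{\bar f}\right)\mathscr D_1.
\end{equation}
Both asymmetries are now bounded in terms of $\mathscr D_1$, and the first inequality in \eqref{Eq:Reduction} finishes the proof.
\end{proof}

\subsection{Proof of the gradient estimate}\label{Se:Slices}
\subsubsection{The case $d\geq2$}
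\begin{proof}[Proof of Proposition \ref{Pr:Gradient} when $d\geq2$]
The coordinates play the same role, so it is enough to prove
\begin{equation}\label{Eq:OneDirection}
\int_\Om\left(d\,\partial_1w+P(x_1)\right)^2\leq81\,d^4\,\delta.
\end{equation}
Let $n:=d-1$ and $k:=d+1$, and fix any $\eps>d^2\delta$. Write $x=(s,x')\in\R\times\R^n$, and let $\nabla'$ be the gradient in $x'$. Define
\[
m(s):=|\{x':(s,x')\in\Om\}|,\qquad V(s):=\int_s^\infty m,\qquad a(s):=\int_{\R^n}w(s,x')\,dx'.
\]
Since $|\Om|<\infty$, we have $w\in W^{1,1}(\R^d)$. Hence $a\in W^{1,1}(\R)$ and $a'=\int\partial_1w\,dx'$. We use the continuous representative of $a$, which tends to $0$ at $\pm\infty$. The bound $0\leq w\leq\frac1{2d}$ gives
\begin{equation}\label{Eq:am}
0\leq2d\,a\leq m\quad\text{a.e.}
\end{equation}

Define $y(s)\in[-1,1]$ by
\begin{equation}\label{Eq:Defy}
V(s)=|B\cap\{x_1>y(s)\}|=\omega_n\int_{y(s)}^1(1-t^2)^{\frac n2}dt.
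\end{equation}
The function $y$ is continuous and non-decreasing, and $y(0)=0$ because $z_\Om=0$. On the interval $\{|y|<1\}$ it is a $\mathscr C^1$ function of $V$, and it is constant on each side of that interval. It is therefore absolutely continuous, and
\begin{equation}\label{Eq:Jacobian}
m=\omega_n(1-y^2)^{\frac n2}\,y'\quad\text{a.e.}
\end{equation}
In particular $\int_\R y^2m=\int_Bx_1^2=\frac{\omega_d}{d+2}$. We split
\[
d\,\partial_1w+P(x_1)=e(x)+q(x_1),\qquad\text{where}\quad e:=d\,\partial_1w+y(x_1),\quad q:=P-y,
\]
and we set $\eta:=|1-\sqrt{y'}|$.

\step{Step 1: the deficit controls $e$ and $\eta$.}
We claim that
\begin{equation}\label{Eq:Deficit}
\int_\Om e^2+2d\int_\R a\,\eta^2\leq d^2\delta<\eps.
\end{equation}
Expanding the square and using $\int a'y=-\int ay'$, we get
\begin{equation}\label{Eq:Along}
\int_\Om e^2+2d\int_\R a\,y'=d^2\int_\Om(\partial_1w)^2+\frac{\omega_d}{d+2}.
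\end{equation}
For a.e.\ $s$ with $m(s)>0$, the slice $w(s,\cdot)$ belongs to $W^{1,2}(\R^n)$ and vanishes outside a set of measure $m(s)=:\omega_nr^n$. By \eqref{Eq:Jacobian}, $y'>0$ and $r^2=(1-y^2)(y')^{2/n}$ at such points. Inequality \eqref{Eq:SV} with $\lambda=\frac nd(y')^{-1/n}$, multiplied by $d^2$, reads
\[
2d\,a\,n(y')^{-\frac1n}\leq d^2\int_{\R^n}|\nabla'w|^2dx'+\frac n{d+1}(1-y^2)\,m.
\]
The last term has integral $\frac{n\omega_d}{d+2}$. We integrate over $\{m>0\}$ and add \eqref{Eq:Along}. Since $a=0$ a.e.\ on $\{m=0\}$ and $\frac{d\,\omega_d}{d+2}=d^2T(B)$, this gives
\[
\int_\Om e^2+2d\int_{\{m>0\}}a\left(y'+n(y')^{-\frac1n}\right)\leq d^2\,T(\Om)+d^2\,T(B).
\]
Subtract $2d^2\int a=2d^2T(\Om)$ from both sides. Then \eqref{Eq:Deficit} follows, because for every $p>0$
\[
p+np^{-\frac1n}-d\geq p-1-\log p\geq p-1-2(\sqrt p-1)=(1-\sqrt p)^2.
\]

\step{Step 2: the weight $a$ dominates $V$ outside a small tail.}
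Let $s\geq0$, so that $y=y(s)\in[0,1]$. By \eqref{Eq:Jacobian} and \eqref{Eq:Defy},
\[
\int_s^\infty y\,m=\frac{\omega_n}k(1-y^2)^{\frac n2+1}\geq\frac{\omega_n}k(1-y)(1-y^2)^{\frac n2}\geq\frac{V(s)}k.
\]
The Cauchy--Schwarz inequality and \eqref{Eq:Deficit} then give
\[
d\,a(s)=-\int_{\Om\cap\{x_1>s\}}d\,\partial_1w=\int_s^\infty y\,m-\int_{\Om\cap\{x_1>s\}}e\geq\frac{V(s)}k-\sqrt{\eps V(s)}.
\]
Let $\sigma$ be the smallest $s\geq0$ such that $V(s)\leq4k^2\eps$. For $0\leq s<\sigma$, the right-hand side is at least $V(s)/(2k)$. Together with \eqref{Eq:am}, this shows that
\begin{equation}\label{Eq:Weights}
V\leq2dk\,a\leq k\,m\quad\text{a.e.\ in }(0,\sigma).
\end{equation}

\step{Step 3: the deficit controls $q$.}
We have $q(0)=0$ and $|q|\leq1$ on $[0,+\infty)$. On $(0,1)$, $q'=1-y'$. On $(1,+\infty)$, $q\geq0$ and $q'\leq1-y'$. Since $|1-y'|\leq2\eta+\eta^2$, in both cases
\[
(q^2)'\leq2|q|\,|1-y'|\leq4|q|\eta+2\eta^2\leq\frac{q^2}{2k}+(8k+2)\eta^2.
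\]
We integrate by parts, using $m=-V'$, and then apply \eqref{Eq:Weights}:
\[
\int_0^\sigma q^2m=-q(\sigma)^2V(\sigma)+\int_0^\sigma(q^2)'\,V\leq\frac12\int_0^\sigma q^2m+(8k^2+2k)\,2d\int_0^\sigma a\,\eta^2.
\]
On the tail, $\int_\sigma^\infty q^2m\leq V(\sigma)\leq4k^2\eps$. Hence
\[
\int_0^\infty q^2m\leq(16k^2+4k)\,2d\int_0^\infty a\,\eta^2+4k^2\eps.
\]
The reflection $x_1\mapsto-x_1$ gives the same bound with both integrals taken over $(-\infty,0)$. Adding the two bounds and using \eqref{Eq:Deficit}, we obtain
\[
\int_\Om q(x_1)^2dx\leq(24k^2+4k)\,\eps\leq(5k+1)^2\eps.
\]
Consequently $\|e+q\|_{L^2(\Om)}\leq(5k+2)\sqrt\eps\leq9d\sqrt\eps$. Letting $\eps$ decrease to $d^2\delta$ proves \eqref{Eq:OneDirection}.
\end{proof}

\subsubsection{The case $d=1$}
\begin{proof}[Proof of Proposition \ref{Pr:Gradient} when $d=1$]
Let $I_0,I_1,\dots$ be the components of $\Om$, with lengths $\ell_0\geq\ell_1\geq\dots$ and midpoints $c_0=0,c_1,\dots$ The lengths add up to $2$, so $I_0\subset B$. On $I_i$ we have $w=\frac12\left(\ell_i^2/4-(x-c_i)^2\right)$, and so $\int_{I_i}w=\ell_i^3/12$. Therefore
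\[
12\,\delta=8-\sum_i\ell_i^3\geq8-4\ell_0=4\,|\Om\setminus I_0|.
\]
Now $w'+P=0$ on $I_0$ and $|w'+P|\leq2$ on the rest of $\Om$. This gives $\int_\Om(w'+P)^2\leq12\,\delta$. Finally, $\alpha(\Om)\leq\frac12|\Om\triangle B|=|\Om\setminus B|\leq|\Om\setminus I_0|\leq3\delta$.
\end{proof}

\section{Proof of further results}
\begin{proof}[Proof of Corollary \ref{Co:Further}]
By scaling, we may keep the normalisation and notation of the previous section.
\begin{enumerate}
\item This follows from \eqref{Eq:Alpha}, since $\omega_d\geq d^2\,T(B)$.

\item We argue as in \cite{ALM}. For $p<\infty$, apply Theorem \ref{Th:Main} with $j(x)=x^p$, and use $U\leq\|f\|_{L^\infty}W$ in the inequality
\[
\|U\|_{L^p}^p-\|u\|_{L^p}^p\leq p\,\|U\|_{L^p}^{p-1}\left(\|U\|_{L^p}-\|u\|_{L^p}\right).
\]
For $p=\infty$, \eqref{Eq:Talenti} gives $\|U\|_{L^\infty}-\|u\|_{L^\infty}=(U-u^\sh)(0)\geq\mathscr D_1/\omega_d$, and we take $j(x)=x$.

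\item Below, $C$ depends only on $d$ and $R$. Since $z_\Om=0$, we have $\Om\subset[-R,R]^d$. By \eqref{Eq:Alpha},
\[
|x_\Om|=\frac1{\omega_d}\left|\int_\Om x\,dx-\int_Bx\,dx\right|\leq C\,|\Om\triangle B|\leq C\sqrt\delta.
\]
For every $r>0$ we also have $|B_r|^{\frac2d-1}|B_r\triangle(x_\Om+B_r)|^2\leq C\,|B_r|\,|x_\Om|^2$. Hence
\[
\mathscr A(f,x_\Om)^2\leq2\mathscr A(f,0)^2+C\,\|f\|_{L^1}\,\delta\leq2\mathscr A(f,0)^2+C\,\mathscr D_1,
\]
and we conclude by \eqref{Eq:Source} and \eqref{Eq:Reduction}.\qedhere
\end{enumerate}
\end{proof}

\end{document}
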